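\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}

\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\mathrm H}
\newcommand{\MI}{\mathrm I}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ms}[1]{\lVert #1\rVert}

\begin{document}
\title{On the maximum number of independent sets in $3$-uniform, regular, linear hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the structure of the $3$-uniform, $d$-regular, linear hypergraphs with the most independent sets, for all large even $d$. For both strong and weak independent sets, and whenever $9d/2$ divides the number of vertices, every component of a maximizer is obtained from the $3\times3$ grid by replacing each point by $d/2$ vertices and each line by a Latin square. This answers a question of Cohen, Perkins, Sarantis and Tetali (2022) in uniformity three, with no restriction on cross-edges. For large $d$ of either parity, the second order term in the normalized logarithm of either maximum is $(2\log_26+o(1))/(9d)$, which is larger than they conjectured. We also obtain a sharp Br\'egman-type inequality for exact transversals, valid for every $d$. The proofs combine occupancy identities with a branching argument in an extremal counterexample.
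\end{abstract}

\section{Introduction}

The largest possible number of independent sets in a regular graph was found by Kahn~\cite{Kahn} in the bipartite case and by Zhao~\cite{Zhao} in general. It is attained by disjoint copies of $K_{d,d}$.

\begin{thm}[Kahn, Zhao]
A $d$-regular graph on $n$ vertices has at most $(2^{d+1}-1)^{n/(2d)}$ independent sets.
\end{thm}

Our aim is a theorem of this kind for linear triple systems. In an \emph{$r$-uniform, $d$-regular} hypergraph all edges have $r$ vertices and all vertices lie in $d$ edges. It is \emph{linear} if no two edges share two vertices. We write $N(v)$ for the set of other vertices sharing an edge with $v$, and $i_k(G)$ for the number of vertex sets containing fewer than $k$ vertices of each edge. The sets counted by $i_2$ are the \emph{strong} independent sets, and those counted by $i_r$ are the \emph{weak} ones. Throughout, $\log$ has base $2$ and $\ln$ has base $e$. Cohen, Perkins, Sarantis and Tetali~\cite{CPST} asked the following.

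\begin{question}\label{q:main}
Among $r$-uniform, $d$-regular, linear hypergraphs on $n$ vertices, which maximize $i_k$?
\end{question}

We treat $r=3$, for both values of $k$. To describe the answer, let $d$ be even and arrange nine disjoint sets of size $d/2$, called cells, in a $3\times3$ array. On each row and each column place a Latin square: a family of triples with one vertex in each of the three cells, such that any two vertices from different cells lie in exactly one triple. We call any hypergraph obtained in this way a \emph{blown-up grid}. It is $3$-uniform, $d$-regular and linear, and has $9d/2$ vertices.

\subsection{Strong independent sets}

Beyond graphs, the exact answer to Question~\ref{q:main} was known for $k=d=2$, where strong independent sets are the matchings of the dual graph~\cite{DJPR}.

\begin{thm}[Davies, Jenssen, Perkins, Roberts]\label{thm:djpr}
Among $r$-uniform, $2$-regular, linear hypergraphs on $n$ vertices, where $n$ may vary, the $r\times r$ grid maximizes $n^{-1}\log i_2$.
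\end{thm}

For $r=3$ and large $d$, Ordentlich and Roth~\cite{OR} proved that $n^{-1}\log i_2\le 1/3+O(d^{-1}\log^2d)$. The authors of~\cite{CPST} removed the logarithms for hypergraphs without \emph{cross-edges}, which are edges that avoid a vertex $v$ but contain two of its neighbors. Their bound is $1/3+(0.6037\ldots+o(1))/d$.

Our first result is exact and allows cross-edges. We state it for the partition function $Z_G(\lam)=\sum_I\lam^{|I|}$, where the sum is over strong independent sets.

\begin{thm}\label{thm:strong}
There is a constant $d_0$ such that the following holds for all $d\ge d_0$ and $\lam\ge(\ln d)^5/d$. If $G$ is a $3$-uniform, $d$-regular, linear hypergraph on $n$ vertices and $w=(1+\lam)^{d/2}$, then
\[
Z_G(\lam)\le\bigl(6w^3-9w+4\bigr)^{2n/(9d)},
\]
with equality if and only if every component of $G$ is a blown-up grid. In particular,
\[
\frac{\log i_2(G)}{n}<\frac13+\frac{2\log6}{9d}.
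\]
\end{thm}

An \emph{exact transversal} is a vertex set meeting every edge exactly once. For these we obtain a bound in every degree.

\begin{cor}\label{cor:exact}
For every $d\ge1$, a $3$-uniform, $d$-regular, linear hypergraph on $n$ vertices has at most $6^{2n/(9d)}$ exact transversals. Blown-up grids attain this bound.
\end{cor}

Dually, a $d$-uniform, $3$-regular, linear hypergraph on $N$ vertices has at most $6^{2N/(3d^2)}$ perfect matchings. For $d=2$ this is the cubic case of the Br\'egman and Kahn--Lov\'asz inequalities (see~\cite{Schrijver,AF}). The entropy bound of Luria~\cite{Luria} concerns the opposite regime, with fixed uniformity and large degree.

\subsection{Weak independent sets}

Without linearity, the maximizer for weak independent sets was conjectured by Balogh, Bollob\'as and Narayanan~\cite{BBN} and recently established by Chang, Fang, Gao and Yang~\cite{CFGY}. It is far from linear. For linear hypergraphs with $r=3$, Balobanov and Shabanov~\cite{BS} proved that $n^{-1}\log i_3\le2/3+O((\log d)^{4/3}d^{-1/3})$, and~\cite{CPST} gives $2/3+O(d^{-1/2})$ when there are no cross-edges. Semchankau, Shabanov and Shkredov~\cite{SSS} found sharp asymptotics for the Cayley table of an abelian group, and Zhang and Xu~\cite{ZX} studied small fugacities.

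Our second result shows that the weak problem has the same second order term as the strong one, and the same extremal structure.

\begin{thm}\label{thm:weak}
Let $d$ be sufficiently large. Every $3$-uniform, $d$-regular, linear hypergraph $G$ on $n$ vertices satisfies
\[
\frac{\log i_3(G)}{n}\le\frac23+\frac{2\log6}{9d}+d^{-10}.
\]
If $d$ is even and $9d/2$ divides $n$, then every such hypergraph that maximizes $i_3$ is a disjoint union of blown-up grids.
\end{thm}

\subsection{Constructions and conjectures}

\noindent{\bf Even degree.}
A set is strongly independent in a blown-up grid exactly when the cells it meets lie in distinct rows and columns. Each cell has nonempty subsets of total weight $x=w-1$, so
\begin{equation}\label{eq:gridZ}
Z_G(\lam)=1+9x+18x^2+6x^3=6w^3-9w+4 .
\end{equation}
The six permutations of the array give six exact transversals. Any set avoiding one of them is weakly independent, and any two of them together cover at least $2d$ vertices. Hence
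\begin{equation}\label{eq:gridweak}
i_3(G)\ge6\cdot2^{3d}-15\cdot2^{5d/2}.
\end{equation}

\medskip\noindent{\bf Odd degree.}
Take a blown-up grid of degree $d+1$ whose three row squares each contain a perfect matching. Such Latin squares exist in every order other than $2$. Deleting these matchings leaves a $d$-regular hypergraph and does not decrease $i_2$ or $i_3$. So for large odd $d$ the bounds on $n^{-1}\log i_2$ and $n^{-1}\log i_3$ above are sharp up to $O(d^{-2})$.

\medskip
It was conjectured in~\cite{CPST} that the second order term is at most $\log r/(rd)$ in both problems, the value given for $r=3$ by a single Latin square. Since $\frac29\log6=0.574\ldots$ exceeds $\frac13\log3=0.528\ldots$, both parts of that conjecture fail. We propose the following replacement, which holds for $d=2$ by Theorem~\ref{thm:djpr} and for large $d$ by Theorem~\ref{thm:strong}.

\begin{conj}\label{conj:all}
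For every even $d$, blown-up grids maximize $n^{-1}\log i_2$ among $3$-uniform, $d$-regular, linear hypergraphs.
\end{conj}

\section{The hard-core model and the main estimate}

All three results follow from one estimate, which separates blown-up grids from everything else.

\begin{prop}\label{prop:gap}
Let $d$ be sufficiently large and $\lam\ge(\ln d)^5/d$. Let $G$ be a $3$-uniform, $d$-regular, linear hypergraph on $n$ vertices, no component of which is a blown-up grid. Then
\[
\frac{\log Z_G(\lam)}n\le\frac{\log(1+\lam)}3+\frac{2\log6}{9d}-\frac1{4d^5}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Since $w^{-2}\le d^{-10}$, we have
\[
\frac2{9d}\log(6w^3-9w+4)\ge\frac{\log(1+\lam)}3+\frac{2\log6}{9d}-d^{-10}.
\]
Apply~\eqref{eq:gridZ} or Proposition~\ref{prop:gap} to each component and multiply.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Suppose $G$ has $T$ exact transversals. Replace each vertex by $q$ vertices and each edge by a Latin square of order $q$, where $qd\ge d_0$. The resulting hypergraph $G'$ is linear and $qd$-regular. For large $\lam$, Theorem~\ref{thm:strong} gives
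\[
T\bigl((1+\lam)^q-1\bigr)^{n/3}\le Z_{G'}(\lam)\le6^{2n/(9d)}(1+\lam)^{qn/3}.
\]
Now let $\lam\to\infty$.
\end{proof}

The \emph{hard-core model} is the random strong independent set $I$ chosen with probability proportional to $\lam^{|I|}$. Its \emph{free set} is
\[
S=\{v:N(v)\cap I=\emptyset\}.
\]
Since $\Pr(v\in I)=\frac\lam{1+\lam}\Pr(v\in S)$, the identity underlying the occupancy method~\cite{DJPR} can be written as
\begin{equation}\label{eq:occ}
\frac{\partial}{\partial y}\ln Z_G=\E|S|,\qquad y=\ln(1+\lam).
\end{equation}
We measure how far a random vertex set $W$ is from an exact transversal by
\[
U(W)=\E\,\#\{e:e\cap W=\emptyset\},\qquad D(W)=\E\sum_e(|e\cap W|-1)_+ .
\]
In a $d$-regular hypergraph with $m$ edges,
\begin{equation}\label{eq:UD}
d\,\E|W|=m+D(W)-U(W).
\end{equation}

Here is the idea behind Proposition~\ref{prop:gap}. We give edges of sizes $1,2,3$ the weights $0,1,\frac23\log6$, and choose a counterexample that is extremal under both vertex deletion and change of fugacity. The second kind of extremality makes $S$ nearly an exact transversal. The first bounds the probability that given vertices lie in $S$ by the weight lost on deleting their neighbors. For a single vertex this gives only $\Pr(v\in S)\le0.367$, where $1/3$ is needed. Branching on a second edge closes the gap, and the case of equality identifies the grid.

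Induction with such a weight function goes back to Schrijver's proof of Br\'egman's theorem~\cite{Schrijver}. It was used for independent sets in~\cite{GZ,SSSZ}, and it resembles the ``measure and conquer'' analysis of branching algorithms~\cite{FGK}.

\section{Weak independent sets: proof of Theorem~\ref{thm:weak}}

We compare weak independent sets with strong independent sets at small fugacity, in the same hypergraph.

\begin{prop}\label{prop:compare}
Let $d$ be sufficiently large and $\lam=(\ln d)^5/d$. Every $3$-uniform, $d$-regular, linear hypergraph $G$ on $n$ vertices satisfies
\[
\log i_3(G)-\frac{2n}3\le\log Z_G(\lam)-\frac n3\log(1+\lam)+O(nd^{-19}).
\]
\end{prop}

This implies Theorem~\ref{thm:weak}. Indeed, let $G$ be connected and put $\delta=n^{-1}\log i_3(G)-\frac23-\frac{2\log6}{9d}$. If $G$ is a blown-up grid, then $|\delta|=O(d^{-19})$ by~\eqref{eq:gridZ}, \eqref{eq:gridweak} and Proposition~\ref{prop:compare}. Otherwise $\delta\le-1/(5d^5)$ by Propositions~\ref{prop:gap} and~\ref{prop:compare}. Finally, $i_3$ is multiplicative over components.

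The proof of Proposition~\ref{prop:compare} exposes the vertices in random order, as in~\cite{Rad}. It also uses the fact that random pinning removes correlations~\cite{Mon,RT}. We write $\Ent$ for entropy, $\MI$ for mutual information and $h$ for the binary entropy function.

Let $X$ be a uniformly random weak independent set, with indicators $X_v$. An edge $e\ni v$ \emph{blocks} $v$ if $e\setminus\{v\}\subseteq X$. Let $b_v$ be the number of edges blocking $v$, and let $B=\{v:b_v\ge1\}$, so that $B\cap X=\emptyset$. Put
\[
U=U(B),\quad D=D(B),\quad t_0=d^{-1/10},\quad\rho=1-t_0^2,\quad\ell=\sum_v\E[\rho^{b_v};\,b_v\ge1].
\]

\begin{claim}\label{cl:switch}
$U\le3\ell$ and $\ell\le4D/d+O(nd^{-30})$.
\end{claim}
\begin{proof}
Let $g_v$ count the edges at $v$ whose other two vertices lie outside $B$. If such an edge $e$ does not block $v$, remove $v$ from $X$ (if present) and add $e\setminus\{v\}$. By linearity the new set is independent, and $b_v$ increases by exactly one. For fixed $e$ this map is at most $6$-to-$1$, so
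\[
\E[g_v-j;\,b_v=j]\le6(j+1)\Pr(b_v=j+1)\qquad(j\ge0).
\]
Summing the case $j=0$ over $v$ gives $3U\le6\ell/\rho$. The cases $j\ge1$ give
\[
\E[g_v\rho^{b_v};\,b_v\ge1]\le8\,\E[b_v\rho^{b_v}]\le\frac d2\,\E[\rho^{b_v};\,b_v\ge1]+8d\rho^{d/16}.
\]
Also $\E\sum_{v\in B}(d-g_v)\le2D$. Hence $d\ell\le2D+d\ell/2+8nd\rho^{d/16}$.
\end{proof}

Give the vertices independent uniform times in $[0,1]$. Let $\cF_t^W$ record which vertices outside $W$ have time less than $t$, together with the values of $X$ on them. Put $\varphi_v(t)=\Ent(X_v\mid\cF_t^{\{v\}})$.

\begin{claim}\label{cl:late}
$\displaystyle\sum_v\int_{t_0}^{1-t_0}\varphi_v(t)\,dt\le(1-2t_0)\frac{2n}3-\frac D{10d}+O(nd^{-30})$.
\end{claim}
\begin{proof}
We have $\varphi_v(1)=\Pr(b_v=0)$. Also $\varphi_v(t_0)\le\E\rho^{b_v}$, since $X_v=0$ once a blocking pair is revealed. Thus $\sum_v(\varphi_v(t_0)-\varphi_v(1))\le\ell$. Differentiating the polynomial $\varphi_v$ gives
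\[
-\varphi_v'(t)=\sum_{u\ne v}\MI(X_u;X_v\mid\cF_t^{\{u,v\}}).
\]
For an edge $e=\{u,v,z\}$ define
\begin{align*}
C_e(t)&=\Ent(X_u\mid\cF_t^e)+\Ent(X_v\mid\cF_t^e)+\Ent(X_z\mid\cF_t^e)-\Ent(X_u,X_v,X_z\mid\cF_t^e)\\
&=\MI(X_u;X_v\mid\cF_t^e)+\MI(X_z;X_u\mid\cF_t^e)+\MI(X_z;X_v\mid\cF_t^e,X_u).
\end{align*}
For $t\in[t_0,1-t_0]$, a vertex is revealed with probability at least $t_0$ and hidden with probability at least $t_0$. By linearity it follows that $t_0\sum_eC_e(t)\le-\sum_v\varphi_v'(t)$, and therefore
\begin{equation}\label{eq:pin}
\int_{t_0}^{1-t_0}\sum_eC_e(t)\,dt\le\ell/t_0 .
\end{equation}

Fix $\alpha<1/2$ with $h(\alpha)=1/400$, and condition on $\cF_t^e$. Let $k_e$ be the number of vertices of $e$ blocked by a revealed pair. If $k_e\ge1$, the three marginal entropies sum to at most $2-(k_e-1)$. If some vertex of $e$ has probability at most $\alpha$ of lying in $X$, they sum to at most $2+h(\alpha)$. Otherwise, since $e\not\subseteq X$, the relative entropy of the joint law with respect to the product of its marginals is at least $-\log(1-\alpha^3)\ge\alpha^3$. The mean of this relative entropy is $C_e(t)$. Hence
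\[
\sum_{v\in e}\varphi_v(t)\le\sum_{v\in e}\Ent(X_v\mid\cF_t^e)\le2-\E(k_e-1)_++h(\alpha)\Pr(k_e=0)+\alpha^{-3}C_e(t).
\]
If $|e\cap B|\ge2$, then $e$ itself blocks no vertex, so $k_e=|e\cap B|$ with probability at least $t^6$. Thus $\sum_e\E(k_e-1)_+\ge t^6D$. Moreover $\sum_e\Pr(k_e=0)\le U+d\ell/\rho\le2d\ell$. Sum over the $nd/3$ edges, divide by $d$, integrate and use~\eqref{eq:pin}. The left side of the claim is then at most
\[
(1-2t_0)\frac{2n}3-\frac D{8d}+\Bigl(\frac1{200}+\frac1{\alpha^3t_0d}\Bigr)\ell ,
\]
and Claim~\ref{cl:switch} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Given $X$, let $J$ follow the hard-core model at fugacity $\lam$ on the strong independent subsets of $B$. We first show that $J$ almost determines $B$, using the guess $\hat B=\{v:N(v)\cap J=\emptyset\}$.

The expected number of ordered pairs of neighbors in $B$ is at most $3D$, so $\E|B\setminus\hat B|\le3\lam D$. Put $q=\lam/(1+\lam)$. By stochastic domination we may couple $J$ with a set $J_0\supseteq J$ that contains each vertex of $B$ independently with probability $q$. Then
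\[
\E|J_0\setminus J|=q\,\E|B\setminus\hat B|\le3\lam^2D.
\]
If $v\in\hat B\setminus B$, then more than half of the edges at $v$ miss $B$, or $v$ has a neighbor in $J_0\setminus J$, or $J_0$ misses at least $d/2$ neighbors of $v$ in $B$ and contains none. Hence
\[
\E|\hat B\setminus B|\le6U/d+6d\lam^2D+ne^{-qd/2}.
\]
Let $\pi_v=\Pr(v\in B\triangle\hat B)$. Then $\Ent(X_v\mid J)\le h(\pi_v)+\Pr(v\notin B)$, and $h(\pi_v)=O(\pi_v\ln d+d^{-19})$. By~\eqref{eq:UD} and Claim~\ref{cl:switch},
\[
\sum_v\Ent(X_v\mid J)\le\frac{2n}3+O\bigl((\ln d)^{11}D/d+nd^{-19}\bigr).
\]
Apply the chain rule in the order of the times. Use this bound for times outside $[t_0,1-t_0]$ and Claim~\ref{cl:late} for the rest. Since $t_0(\ln d)^{11}\to0$, we get
\begin{equation}\label{eq:XgivenJ}
\Ent(X\mid J)\le\frac{2n}3-\frac D{20d}+O(nd^{-19}).
\end{equation}

Next, $\Ent(J)+\E|J|\log\lam\le\log Z_G(\lam)$ by the Gibbs variational principle. The quantity $\Ent(J\mid X)+\E|J|\log\lam$ is the expected logarithm of the partition function on $B$. By Harris's inequality and~\eqref{eq:UD}, it is at least
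\[
\E|B|\log(1+\lam)+3D\log(1-q^2)\ge\frac n3\log(1+\lam)-O(\lam U/d+\lam^2D).
\]
The last error is $o(D/d)+O(nd^{-30})$. Combining these bounds with~\eqref{eq:XgivenJ} and
\[
\log i_3(G)=\Ent(J)-\Ent(J\mid X)+\Ent(X\mid J)
\]
proves the proposition.
\end{proof}

\section{Strong independent sets: proof of Proposition~\ref{prop:gap}}

Suppose that Proposition~\ref{prop:gap} fails for a sequence of hypergraphs $G_0$ and fugacities $\lam_1$, with $d\to\infty$. Asymptotic notation refers to this sequence. We will find a blown-up grid among the components of $G_0$. Put
\[
\gamma=\tfrac23\log\tfrac43+d^{-4}\approx0.27669,\qquad\beta=1-\gamma\approx0.72331 .
\]
Then $1+\beta=\frac23\log6-d^{-4}$ and $3(1-\gamma/2)=\log6-\frac32d^{-4}$.

\subsection{An extremal counterexample}

For a vertex set $R$, form $G-R$ by removing $R$ from the vertex set and from every edge. We discard edges that become empty and keep repeated edges of size one. Thus $G-R$ is still $d$-regular and linear, and its strong independent sets are those of $G$ that avoid $R$. An edge of size $j$ is a \emph{$j$-edge}. Let $m_j$ be the number of $j$-edges, let $m=m_1+m_2+m_3$, and put $\Phi=m_2+(1+\beta)m_3$.

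For $y\ge y_0=(\ln d)^2/d$ define
\begin{align*}
\Psi(y)&=d^{-10}+3(\ln d)^2\exp\Bigl(-\frac{d(y-y_0)}{(\ln d)^3}\Bigr),\\
\Lambda(G,y)&=\log Z_G(e^y-1)-\frac{m(G)\,y}{d\ln2}-(1+\Psi(y))\frac{\Phi(G)}{d^2}.
\end{align*}
At $y_1=\ln(1+\lam_1)$ we have $\Psi(y_1)\le2d^{-10}$, so our assumption gives $\Lambda(G_0,y_1)>0$. Choose $G=G_0-R_0$ and $y\in[y_0,y_1]$ to maximize $\Lambda(G,y)$, and put $\lam=e^y-1$. We have $Z_G(\lam)\le(1+\lam)^{|V(G)|}$ and $d|V(G)|=m+m_2+2m_3$. Since the maximum is positive, this shows that $m_2+m_3>0$ and $y>y_0$.

From now on, $I$ and $S$ refer to the hard-core model on $G$ at fugacity $\lam$. Put
\[
\psi=\min\{\Psi(y),1\},\qquad\eps=\psi/\ln d,\qquad p_v=\Pr(v\in S),\qquad\eta_e=\Pr(|e\cap S|\ne1).
\]

\begin{claim}\label{cl:A}
For every vertex set $R$,
\[
\Pr(I\cap R=\emptyset)\le2^{-(1+\psi)\Delta(R)},\qquad\text{where}\quad\Delta(R)=\frac{|R|}d-\gamma\,\frac{\#\{\text{$3$-edges meeting $R$}\}}{d^2}.
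\]
\end{claim}
\begin{proof}
The probability is $Z_{G-R}/Z_G$, and $\Lambda(G-R,y)\le\Lambda(G,y)$. Removing a vertex from an edge of size $3$, $2$ or $1$ lowers the terms subtracted in $\Lambda$ by $(1+\Psi)\beta/d^2$, $(1+\Psi)/d^2$ or $y/(d\ln2)\ge2/d^2$, respectively. There are $d|R|$ such removals.
\end{proof}

Note that adding a vertex to $R$ increases $\Delta(R)$ by at least $\beta/d$.

\begin{claim}\label{cl:B}
$\sum_e\eta_e=O(\eps(m_2+m_3))$.
\end{claim}
\begin{proof}
Write $U=U(S)$ and $D=D(S)$, so that $\sum_e\eta_e\le U+D$. Since $y>y_0$, we have $\partial\Lambda/\partial y\ge0$. By~\eqref{eq:occ} and~\eqref{eq:UD},
\[
U-D\le\Psi(y)\Phi/(\ln d)^3=O(\eps(m_2+m_3)).
\]
As $\eps\ge d^{-11}$, it suffices to show that $D\le U/2+O(d^{-19}(m_2+m_3))$.

Let $c_v=|N(v)\cap I|$ and $a_v=|N(v)\cap(S\setminus I)|$. Adding one neighbor of $v$ to $I$ shows that
\[
(j+1)\Pr(c_v=j+1)=\lam\,\E[a_v;\,c_v=j]\qquad(j\ge0).
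\]
Two neighbors that both lie in $S$ both lie outside $I$. So the case $j=0$ gives $D\le\frac1{2\lam}\sum_v\Pr(c_v=1)$.

Let $U_v$ count the edges at $v$ that miss $S$. If $c_v=j\ge1$, then $v\notin S$ and $U_v\ge d-j-a_v$. For $1\le j\le\lceil20\ln d\rceil$, using $\lam d\ge(\ln d)^2$, we obtain
\[
\Pr(c_v=j)\le\frac2d\,\E[U_v;\,c_v=j]+e^{-1}\Pr(c_v=j+1).
\]
Iterating gives $\Pr(c_v=1)\le2\,\E U_v/d+d^{-20}$. At most $3(m_2+m_3)$ vertices have a neighbor, so
\[
D\le\frac{3U}{\lam d}+O(d^{-19}(m_2+m_3)).\qedhere
\]
\end{proof}

Let $\sigma_v,\delta_v,\tau_v$ be the fractions of the edges at $v$ that have size $1,2,3$. The next claim says that $3$-edges rarely meet smaller edges.

\begin{claim}\label{cl:mix}
$m_2=o(m_3)$ and $d\sum_v\tau_v(1-\tau_v)=O(\eps m_3)$.
\end{claim}
\begin{proof}
By Claim~\ref{cl:A}, $p_v\le2^{-\beta(1-\sigma_v)}$. So each $1$-edge $e$ at $v$ has $\eta_e\ge0.39(1-\sigma_v)$, and
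\begin{equation}\label{eq:single}
d\sum_v\sigma_v(1-\sigma_v)=O\Bigl(\sum_e\eta_e\Bigr).
\end{equation}
Next,
\[
\Delta(N(v))\ge2\beta\tau_v+\frac1d\sum_{u:\,uv\text{ a $2$-edge}}(1-\gamma\tau_u).
\]
Put $L_{vu}=2\beta\tau_v+(1-\tau_v)(1-\gamma\tau_u)\ge\beta$. By convexity, $p_v$ is at most the average over the $2$-edges $uv$ of
\[
2^{-(1+\psi)(L_{vu}-\sigma_v)}\le2^{-\beta\psi}2^{-L_{vu}}+3\sigma_v .
\]
The function $2^{-L_{vu}}+2^{-L_{uv}}$ is convex in each of $\tau_u,\tau_v$ separately. At $(0,0)$ it equals $1$, at $(1,0)$ and $(0,1)$ it equals $2^{-\beta}+2^{-2\beta}<0.98$, and at $(1,1)$ it equals $2^{1-2\beta}<0.74$. It is therefore at most $1-0.02(\tau_u+\tau_v)$. Summing $1-\eta_{uv}\le p_u+p_v$ over the $2$-edges gives
\[
(1-2^{-\beta\psi})m_2+0.01\,d\sum_v\delta_v\tau_v\le\sum_e\eta_e+3d\sum_v\delta_v\sigma_v .
\]
The right side is $O(\eps(m_2+m_3))$ by~\eqref{eq:single} and Claim~\ref{cl:B}. Since $\eps=o(\psi)$, we get $m_2=o(m_3)$. The second assertion follows because $\tau_v(1-\tau_v)\le\delta_v\tau_v+\sigma_v(1-\sigma_v)$.
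\end{proof}

We now localize the errors. Let $\bar\eta_e=\eta_e$ for $3$-edges and $\bar\eta_e=1$ for other edges. Let $M$ be the symmetric matrix with $M_{uv}=1/(2d)$ if $u\ne v$ share a $3$-edge, and $M_{uv}=0$ otherwise. Define
\[
f(v)=\frac1d\sum_{e\ni v}\bar\eta_e,\qquad f^*=\sum_{j\ge0}2^{-j}M^jf .
\]
Then $f\le f^*$ and $Mf^*\le2f^*$. Since $M\tau\le M\mathbf 1=\tau$, Claims~\ref{cl:B} and~\ref{cl:mix} give
\[
\sum_v\tau_vf^*(v)\le2\sum_v\tau_vf(v)=O(\eps m_3/d)=O\Bigl(\eps\sum_v\tau_v\Bigr).
\]
Hence some vertex has $f^*(v)=O(\eps)$.

\subsection{Passing to a limit}

In this subsection and the next we need no error rates, so we remove the errors by taking an ultraproduct (see~\cite{ES}). Fix a nonprincipal ultrafilter and take all limits and asymptotic statements along it. A vertex is now a sequence of vertices, and an \emph{internal} set is a sequence of sets. The \emph{mass} $\ms{\cdot}$ of an internal set is the limit of its size divided by $d$ for vertices, and by $d^2$ for edges. Degrees are divided by $d$. These masses and the probabilities extend to Loeb measures. The event $E_v=\{v\in S\}$ is internal, and $p_v$ now denotes its limiting probability. In the limit $\gamma=\frac23\log\frac43$, so $\log3=2\beta+\gamma/2$.

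The incidences at a vertex set $W$ can be identified with $W\times[d]$. Fubini's theorem for Loeb measures therefore justifies double counting: for measurable $W$ of finite mass and a measurable edge set $\cF$,
\[
\int_W\deg_{\cF}(v)\,dv=\int_{\cF}|e\cap W|\,de .
\]
By linearity, the edges joining $W$ to $W'$ have mass at most $\ms W\ms{W'}$, and a vertex outside $W$ has degree at most $\ms W$ in the edges meeting $W$. Inclusions between sets are understood up to null sets.

Call a vertex \emph{good} if $f^*(v)=O(\eps)$. Call an edge \emph{good} if $\bar\eta_e=O(\eps)$ and its vertices are good. The good vertices and the good edges form countable unions of internal sets, and a good vertex exists. By Markov's inequality, almost every edge at a good vertex is good. \emph{Until Section~\ref{sec:exact} we discard all other vertices and edges.} Then every vertex has degree $1$ and $\ms{N(v)}=2$. Every edge has three vertices, and their events partition the probability space up to null events.

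For an internal set $R$, Claim~\ref{cl:A} and counting incidences give
\begin{equation}\label{eq:limA}
\Pr(I\cap R=\emptyset)\le2^{-\beta\ms R-\gamma\theta_R},
\end{equation}
where $\theta_R$ is the mass of the edges with at least two vertices in $R$. Writing $\theta(v)=\theta_{N(v)}$, we have in particular
\begin{equation}\label{eq:theta}
p_v\le2^{-2\beta-\gamma\theta(v)} .
\end{equation}

Let $\cE$ be an internal event of positive probability. A vertex $v$ is \emph{forced}, \emph{dead} or \emph{open} according as $\Pr(E_v\mid\cE)$ is $1$, $0$ or neither. Let $F(\cE)$ be the set of forced vertices. An internal set $R$ of dead vertices is \emph{excluded} if $\Pr(I\cap R=\emptyset\mid\cE)=1$. Excluded sets are closed under finite unions and have bounded mass by~\eqref{eq:limA}. So some countable increasing union $K(\cE)$ of excluded sets contains every excluded set up to a null set. It has the following properties.
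\begin{enumerate}
\item[(K1)] $N(z)\subseteq K(\cE)$ for every forced $z$.
\item[(K2)] If $\cA\subseteq\cE$, then $K(\cE)\subseteq K(\cA)$. If $\cE=\cA\cup\cB$, then $K(\cE)=K(\cA)\cap K(\cB)$.
\item[(K3)] $\Pr(\cE)\le2^{-\beta\ms{K(\cE)}-\gamma\ms{F(\cE)}}$.
\end{enumerate}
The first two follow from the definitions. For (K3), choose an excluded $R$ with $\ms{K(\cE)\setminus R}<1$. Every forced vertex has more than $d$ neighbors in $R$, so $F(\cE)$ has finite mass. The edges meeting $F(\cE)$ have mass $\ms{F(\cE)}$, and by (K1) almost all of them have two vertices in $K(\cE)$. Now apply~\eqref{eq:limA} to excluded sets increasing to $K(\cE)$.

\subsection{The structure of the limit}

Every edge contains a vertex $x$ with $p_x\ge1/3$. Fix any such $x$. The words forced, dead and open now refer to $\cE=E_x$. Write
\[
K=K(\cE),\quad F=F(\cE),\quad\rho=\ms K\ge2,\quad\phi=\ms F,\quad g=-\log p_x-\beta\rho-\gamma\phi .
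\]
An edge with two vertices in $N(x)$ has its third vertex in $F$, so $\theta(x)\le\phi$. By (K3) and $p_x\ge1/3$,
\begin{equation}\label{eq:g}
0\le g\le\gamma(\tfrac12-\phi)-\beta(\rho-2).
\end{equation}
For $\cA\subseteq\cE$ put $\Delta_{\cA}=\beta\ms{K(\cA)\setminus K}+\gamma\ms{F(\cA)\setminus F}$. If $\cE$ is partitioned into events $\cA_i$ of positive probability, then (K3) gives
\begin{equation}\label{eq:branch}
\sum_i2^{-\Delta_{\cA_i}}\ge2^{-g}\ge2^{-\gamma/2}=0.9085\ldots
\end{equation}

Call two vertices \emph{twins} if their events agree almost surely on $\cE$. An edge is \emph{binary} if it has exactly one dead vertex. Its other two vertices are then open, and they partition $\cE$ into two events $\cA$ and $\cB$. Let $A$ and $B$ be the twin classes of these two vertices. We call $\{A,B\}$ a \emph{block}. An edge meeting $A$ is either a binary edge joining $A$ to $B$, or else it is \emph{split}: its other two vertices are open and partition $\cB$. Put
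\[
s=\ms{A\cap K(\cB)},\qquad t=\ms{B\cap K(\cA)},\qquad Q=\{\text{open vertices in }K(\cA)\setminus B\}.
\]
Then
\begin{equation}\label{eq:DA}
\Delta_{\cA}\ge\beta(t+\ms Q)+\gamma\ms A,\qquad\ms A\ge s .
\end{equation}
All statements about $A$ have symmetric versions for $B$.

By (K1), each $a\in A$ has binary degree at most $t$, so $\ms Q\ge2(1-t)$. It also follows that the split edges meeting $A$ have mass $\mu'\ge s(1-t)$.

For $y\in Q$ let $\kappa_y=\ms{N(y)\cap A}\le1$. Almost every split edge $\{a,y,z\}$ with $a\in A$ has $y,z\in Q$. The third vertex of any edge joining $y$ to $A$ is a twin of $z$. Hence, for almost every such split edge, $Q$ contains twins of $z$ of mass $\kappa_y$ and twins of $y$ of mass $\kappa_z$, and so
\begin{equation}\label{eq:kappa}
\kappa_y+\kappa_z\le\ms Q .
\end{equation}
As in the proof of Mantel's theorem, $\int_Q\kappa=2\mu'$ and $\int_Q\kappa^2\le\mu'\ms Q$. By Cauchy--Schwarz, $\ms Q\ge2\sqrt{\mu'}$.

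\begin{claim}\label{cl:large}
Every block satisfies $\beta t+\gamma s\ge0.949$ and $\beta s+\gamma t\ge0.949$.
\end{claim}
\begin{proof}
Let $\bar s=\min\{s,1\}$ and $\bar t=\min\{t,1\}$. It suffices to prove that $\bar s+\bar t>1.93$. Define
\[
L_1(s,t)=\beta(2-t)+\gamma s,\qquad L_2(s,t)=\beta\bigl(t+2\sqrt{s(1-t)}\bigr)+\gamma s,
\]
and $\Sigma_j(s,t)=2^{-L_j(s,t)}+2^{-L_j(t,s)}$. By~\eqref{eq:DA} and our two bounds on $\ms Q$, we have $\Delta_{\cA}\ge L_j(\bar s,\bar t)$ and $\Delta_{\cB}\ge L_j(\bar t,\bar s)$. So~\eqref{eq:branch} gives $\Sigma_j(\bar s,\bar t)\ge2^{-\gamma/2}$ for $j=1,2$.

Each $L_j$ is concave, so each $\Sigma_j$ is convex on $[0,1]^2$. On the segment $s+t=1$ the two functions agree and are strictly convex. They are symmetric, and
\[
\Sigma_1(0,0)<0.74,\qquad\Sigma_j(1,0)=\tfrac32\,2^{-\beta}=2^{-\gamma/2},\qquad\Sigma_2(1,0.93)<0.905 .
\]
Use $\Sigma_1$ on the triangle $s+t\le1$ and $\Sigma_2$ on the quadrilateral $1\le s+t\le1.93$. If $\bar s+\bar t\le1.93$, we find, up to symmetry, that $(\bar s,\bar t)=(1,0)$ and $\Delta_{\cA}=2\beta+\gamma$.

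In that case $\ms Q=2$ and $\ms A=\mu'=1$, so $\kappa=1$ almost everywhere on $Q$. Take a typical split edge $\{a,y,z\}$. Then $Q$ is the union of a set $Y$ of twins of $y$ and a set $Z$ of twins of $z$, each of mass $1$. Moreover
\[
N(a)=Y\cup Z,\qquad N(y)=A\cup Z,\qquad N(z)=A\cup Y .
\]
Almost every edge meeting $A$ has one vertex in each of $A,Y,Z$, so $\theta\ge1$ at each of $a,y,z$. Now~\eqref{eq:theta} gives $1=p_a+p_y+p_z\le3\cdot2^{-2\beta-\gamma}<1$, a contradiction.
\end{proof}

\begin{claim}\label{cl:isolated}
In every block, almost every edge meeting $A\cup B$ is binary. The binary edges of the block have mass $\mu=\ms A=\ms B=s=t$, and $1\le\mu\le1+g$.
\end{claim}
\begin{proof}
Suppose that $\mu'>0$. Take a split edge $\{a,y,z\}$ satisfying~\eqref{eq:kappa}, and put $\cY=\cE\cap E_y$ and $\cZ=\cE\cap E_z$.

Assume first that $y$ lies in a binary edge, with block $\{Y,Y'\}$ and $y\in Y$. Since $\cA\subseteq\cE\setminus\cY$, we have $Y\cap K(\cE\setminus\cY)\subseteq K(\cA)$ and $Y'\subseteq F(\cA)$. These two sets are disjoint from $A\cup B$. Applying Claim~\ref{cl:large} to both blocks gives $\Delta_{\cA}\ge2\cdot0.949$. As $\Delta_{\cB}\ge0.949$, this contradicts~\eqref{eq:branch}.

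So $y$ lies in no binary edge, and all its neighbors are open. The same holds for $z$. Since $\cY\subseteq\cB$, the set $K(\cY)$ contains $N(y)$ and $A\cap K(\cB)$, and $F(\cY)$ contains $B$. Therefore
\[
\Delta_{\cY}\ge\beta(2+s-\kappa_y)+\gamma t\ge0.949+\beta(2-\kappa_y),
\]
and likewise for $\cZ$. By~\eqref{eq:DA} and~\eqref{eq:kappa}, $\Delta_{\cA}\ge0.949+\beta(\kappa_y+\kappa_z)$. Thus
\[
2^{-\Delta_{\cA}}+2^{-\Delta_{\cY}}+2^{-\Delta_{\cZ}}\le2^{-0.949}\Bigl(2^{-\beta(\kappa_y+\kappa_z)}+2^{-\beta(2-\kappa_y)}+2^{-\beta(2-\kappa_z)}\Bigr).
\]
The bracket is convex in $(\kappa_y,\kappa_z)\in[0,1]^2$ and is less than $1.74$ at the four corners. So the right side is less than $0.902$, contradicting~\eqref{eq:branch} again.

Hence $\mu'=0$, and symmetrically for $B$. It follows that $\mu=\ms A=\ms B$, and (K1) gives $s=t=\mu$. By linearity $\mu\le\mu^2$, and $\mu>0$, so $\mu\ge1$. Finally $\Delta_{\cA},\Delta_{\cB}\ge\mu$, so~\eqref{eq:branch} gives $\mu\le1+g$.
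\end{proof}

For almost every binary edge of a block, the dead vertex lies in $K(\cA)\cap K(\cB)=K$. Every edge meeting $K$ is binary or meets $F$, and almost every edge meeting $F$ has two vertices in $K$. So the masses $\mu$ of the blocks add up to $\rho-2\phi$. By~\eqref{eq:g}, $\phi\le1/2$ and $\rho<2.2$. Thus there are either one or two blocks.

If there is one block, then
\[
(\rho-2)+2(\tfrac12-\phi)=\mu-1\le g\le\gamma(\tfrac12-\phi)-\beta(\rho-2).
\]
This forces
\begin{equation}\label{eq:perfect}
\rho=2,\qquad\phi=\tfrac12,\qquad\mu=1,\qquad g=0,\qquad p_x=\tfrac13 .
\end{equation}
In this case we call $x$ \emph{perfect}.

\begin{claim}\label{cl:perfect}
Some edge consists of three perfect vertices.
\end{claim}
\begin{proof}
If every vertex with $p_x\ge1/3$ is perfect, then any edge will do. So suppose that $x$ has two blocks $\{A_i,B_i\}$, with masses $\mu_1,\mu_2$. From $\mu_1+\mu_2=\rho-2\phi$ we get $\rho-2\ge2\phi$ and $\rho-2\ge\mu_i-1$. Together with~\eqref{eq:g} and $\mu_i-1\le g$, this shows that $\phi$ and $\mu_i-1$ are at most $\gamma/(2+2\beta)<0.1$.

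Call $v$ \emph{thin} if $\theta(v)\le0.1$. We have just shown that any vertex with $p_v\ge1/3$ is perfect or thin. It is therefore enough to find an edge with no thin vertex.

Almost every vertex of $A_i$ is adjacent to all of $B_i$ except a set of mass at most $0.1$, and conversely. For $u\in K$, let $k_i(u)$ be its degree in the edges of block $i$. Then $k_1(u)+k_2(u)\ge1-\phi\ge0.9$. Counting edges between $N(u)\cap A_i$ and $N(u)\cap B_i$ gives
\[
\theta(u)\ge\sum_{i=1}^2k_i(u)\bigl(k_i(u)-0.1\bigr)\ge0.3 .
\]
So no vertex of $K$ is thin.

Let $X$ be the set of thin vertices in $A_1$. Let $k_X(u)\le k_1(u)$ be the degree of $u\in K$ in the edges meeting $X$, so that $\int_Kk_X=\ms X$. For almost every $a\in A_1$, counting edges of the first block with a vertex in $N(a)\cap K$ and a vertex in $N(a)\cap B_1$ gives
\[
\theta(a)\ge\int_{N(a)\cap K}\bigl(k_1(u)-0.1\bigr)\,du .
\]
Integrating over $X$ and using Cauchy--Schwarz,
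\[
0.1\ms X\ge\int_Kk_X(k_1-0.1)\ge\frac{\ms X^2}{2.2}-0.1\ms X .
\]
Hence $\ms X\le0.44$, and the same holds in $B_1$. The edges of the first block that contain a thin vertex thus have mass at most $0.88<\mu_1$.
\end{proof}

Let $x$ be perfect. Then $K=N(x)$, and equality holds in~\eqref{eq:branch} for its block. So $\Pr(\cA)=1/6$ and $K(\cA)=K\cup B$. For $a\in A$ we have $B\subseteq N(a)\subseteq K(\cA)$, so $N(x)\cup N(a)=K\cup B$, a set of mass $3$. The edges meeting $F\cup A$ have mass $3/2$, and almost all of them have two vertices in $K\cup B$. They account for all the incidences at this set, so almost no edge meets it exactly once.

\subsection{From the limit to an exact grid}\label{sec:exact}

Let $\{x_1,x_2,x_3\}$ be the edge from Claim~\ref{cl:perfect}. For each $i$ choose a typical binary edge $\{u_i,a_i,b_i\}$ of the block of $x_i$, where $u_i$ is joined to $x_i$ by a good edge and $a_i,b_i$ are not adjacent to $x_i$.

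We return to the finite hypergraphs $G$, with all their vertices and edges. Since the edges just chosen are good, the six events $\{x_i,a_i\in S\}$ and $\{x_i,b_i\in S\}$ cover all but $O(\eps)$ of the probability space. Let $\cE=\{x,a\in S\}$ be any one of them. Put $R=N(x)\cup N(a)$, so that $\cE=\{I\cap R=\emptyset\}$. Let $\cF_j$ be the set of $3$-edges with exactly $j$ vertices in $R$, and put
\[
r=|R|/d,\qquad\xi=|\cF_1|/d^2,\qquad\pi=2^{-(1+\psi)\Delta(R)}\ge\Pr(\cE).
\]
The previous subsection shows that $r=3+o(1)$, $\xi=o(1)$ and $\Pr(\cE)=1/6+o(1)$. Counting incidences gives
\begin{equation}\label{eq:DR}
\Delta(R)\ge(1-\gamma/2)r-\gamma\xi/2=\log6-o(1).
\end{equation}
Consequently $\psi=o(1)$ and $\pi=1/6+o(1)$. We now sharpen this so that the error is linear in $\eps$.

\begin{claim}\label{cl:linear}
$r\ge3-O(\eps)$ and $\Pr(\cE)\le2^{-(1+\psi)(1-\gamma/2)r}e^{-\xi/40}+O(\eps)$.
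\end{claim}
\begin{proof}
Since $x$ and $a$ are good,
\begin{equation}\label{eq:local}
\sum_{u\in R}\bigl(f(u)+Mf(u)\bigr)=O(\eps d),\qquad\sum_{u\in N(v)}\Pr(u,v\in S)=O(\eps d)\quad\text{for }v\in\{x,a\}.
\end{equation}
We have $|N(x)|\ge(2-O(\eps))d$. If $e\ni a$ and $e\setminus\{a\}\subseteq N(x)$, then
\[
\tfrac16+o(1)=\Pr(x\in S,\ a\notin S)\le\eta_e+\sum_{u\in e\setminus\{a\}}\Pr(u,x\in S).
\]
So there are only $O(\eps d)$ such edges. Each other edge at $a$ supplies a neighbor outside $N(x)$, which proves that $r\ge3-O(\eps)$.

For an edge $e$ meeting $R$, put $\eta'_e=\bar\eta_e+\sum_{u\in e\cap R}\Pr(\cE,\,u\in S)$. By~\eqref{eq:local},
\begin{equation}\label{eq:etap}
\Pr\bigl(\cE,\ (e\setminus R)\cap S=\emptyset\bigr)\le\eta'_e,\qquad\sum_{e\cap R\ne\emptyset}\eta'_e=O(\eps d^2).
\end{equation}
For $z\notin R$ let $\nu_z=|N(z)\setminus R|/d$, and let $\omega_j(z)$ be the fraction of its edges that lie in $\cF_j$. Claim~\ref{cl:A} gives
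\begin{equation}\label{eq:nu}
\Pr(\cE,\,z\in S)\le\pi2^{-\beta\nu_z}.
\end{equation}
Also $\nu_z\ge2\tau_z-2\omega_2(z)-\omega_1(z)\ge\tau_z-\omega_2(z)\ge\omega_1(z)$. Let
\[
W=\{z\notin R:\omega_2(z)\ge1/2\},
\]
so that $|W|\le|R|\le3.01d$.

We show that all but $O(\eps+\xi^2)d^2$ edges of $\cF_1$ meet $W$. First discard the edges containing a vertex $z\notin R$ with $\tau_z<0.995$. There are $O(\eps d^2)$ of these by~\eqref{eq:local}, since $f(z)\ge1-\tau_z$.

A vertex $z\notin R\cup W$ with $\tau_z\ge0.995$ has $\nu_z\ge0.49$, so $\Pr(z\in S\mid\cE)\le0.8$ by~\eqref{eq:nu}. Each edge of $\cF_2$ at such a vertex has $\eta'_e\ge0.03$. By~\eqref{eq:etap}, only $O(\eps d)$ such vertices have $\omega_2(z)>0.005$. Discard the edges through them.

At most $100\xi d$ vertices have $\omega_1(z)>0.02$. Discard the $O(\xi^2d^2)$ edges containing two of them.

In a remaining edge of $\cF_1$ that misses $W$, one of the two vertices outside $R$ has $\nu\ge0.99$ and the other has $\nu\ge1.96$. Since $2^{-0.99\beta}+2^{-1.96\beta}<0.99$, such an edge has $\eta'_e\ge0.001$. So there are $O(\eps d^2)$ of them, as required.

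For $z\in W$, \eqref{eq:etap} and~\eqref{eq:nu} give
\[
\Pr(\cE)-\pi\le-0.39\,\pi\,\omega_1(z)+\frac2d\sum_{e\in\cF_2:\,z\in e}\eta'_e .
\]
Sum over $z\in W$. The left side is nonpositive and $|W|\le3.01d$, so
\[
3.01\,(\Pr(\cE)-\pi)\le-0.39\,\pi\bigl(\xi-O(\xi^2)\bigr)+O(\eps).
\]
Hence $\Pr(\cE)\le\pi e^{-\xi/8}+O(\eps)$. The claim follows from~\eqref{eq:DR}, since $(1+\psi)(\gamma/2)\ln2<1/10$.
\end{proof}

By Claim~\ref{cl:linear}, there is an absolute constant $c>0$ such that each of the six events satisfies
\[
\Pr(\cE)\le\tfrac16-c\bigl(\psi+\xi+|r-3|\bigr)+O(\eps+d^{-4}).
\]
Their probabilities add up to at least $1-O(\eps)$, and $\eps=o(\psi)$. Therefore $\eps$, $\psi$, $\xi$ and $|r-3|$ are all $O(d^{-4})$. Moreover $\Pr(\cE)=1/6+O(d^{-4})$ and $\pi\le1/6+O(d^{-4})$.

These errors are small enough for integrality to take over. We get $|R|=3d$ and $\cF_1=\emptyset$. By~\eqref{eq:etap}, every edge meeting $R$ has $\eta'_e=O(d^{-2})$, and so lies in $\cF_2$. Let $T$ be the set of third vertices of these edges. For $z\in T$, \eqref{eq:etap} and~\eqref{eq:nu} give $\nu_z=O(d^{-2})$, so $N(z)\subseteq R$. Also $f(z)=O(\eps d^2)<1/d$ by~\eqref{eq:local}, so every edge at $z$ is a $3$-edge.

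Thus $C=R\cup T$ is a component of $G$ made of $3$-edges, and hence a component of $G_0$. The set $T$ is an exact transversal of $C$ containing $x$ and $a$, with $|T|=3d/2$ and $|C|=9d/2$. The six events give the same component and six distinct exact transversals $T_1,\dots,T_6$.

It remains to identify $C$. A vertex of $T_i\setminus T_j$ has $d$ neighbors in $T_j\setminus T_i$, so $|T_i\cap T_j|\le d/2$. The transversals through a vertex $v$ all avoid $N(v)$, so their union has at most $5d/2$ elements. Three transversals would have a union of size at least $3d$. So each vertex lies in at most two of them, and in exactly two because each edge meets all six.

If $v\in T_i\cap T_j$, it follows that $|T_i\cap T_j|=d/2$ and $N(v)=C\setminus(T_i\cup T_j)$. Hence the pairs $ij$ with $T_i\cap T_j\ne\emptyset$ form a cubic graph $\Gamma$ on six points, and each edge of $C$ corresponds to a perfect matching of $\Gamma$. Any two disjoint edges of $\Gamma$ give neighbors in $C$, and so extend to a perfect matching. This fails in the triangular prism, so $\Gamma=K_{3,3}$.

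The nine edges of $K_{3,3}$ form a $3\times3$ array whose rows are the three even perfect matchings and whose columns are the three odd ones. Take the nonempty sets $T_i\cap T_j$ as cells. Every edge of $C$ lies in a row or a column, and any two vertices from distinct cells in one row or column lie in exactly one edge. So $C$ is a blown-up grid. This contradicts the choice of $G_0$ and proves Proposition~\ref{prop:gap}.\qed

\section{Conclusions}

For $r=3$ and large $d$, Theorems~\ref{thm:strong} and~\ref{thm:weak} give the sharp second order term in Question~\ref{q:main}, and for even $d$ they give the structure of the maximizers. Several questions remain.

\subsection{Other degrees and fugacities}

Our proof gives no explicit value of $d_0$, so Conjecture~\ref{conj:all} remains open. An occupancy inequality valid at all fugacities cannot prove it. As $\lam\to0$, the first coefficient of $Z_G$ that distinguishes hypergraphs of the same order and degree is that of $\lam^3$, and it favors the cross-edge-free construction of~\cite{CPST}. We also have not determined the exact maximizers for odd $d$, or which Latin squares make $i_3$ largest on a blown-up grid.

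\subsection{Higher uniformity}

Consider an $r$-uniform, $k$-regular, linear hypergraph with $N$ vertices and $T$ exact transversals. Blowing it up with transversal designs gives a second order term of at least $(k\log T/N-o(1))/d$. For the $r\times r$ grid the constant is $(2+o(1))\log r/r$.

A Latin square of order $r$ does better for large $r$. Take its cells as vertices and its rows, columns and symbols as edges. It can have $((1+o(1))r/e^2)^r$ transversals~\cite{GL}, which gives the constant $(3+o(1))\log r/r$. So blown-up grids are not extremal when $r$ is large, and it would be interesting to know the first uniformity at which they fail.

\end{document}
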